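\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aconv}{aconv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Near-Linear Inapproximability of the Banach--Mazur Distance Between Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two convex polytopes in $\R^n$, both described by their vertices or both by their facets, we ask for their Banach--Mazur distance. We prove that for every $\epsilon>0$ it is NP-hard to tell distance at most $1+\epsilon$ from distance at least $n^{1-\epsilon}$. The exponent is optimal. For centrally symmetric polytopes we prove the same statement with $n^{1/2-\epsilon}$, under randomized reductions.
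\end{abstract}

\section{Introduction}

For many purposes in geometry and optimization, two convex bodies that differ by an affine change of coordinates are the same object. To compare the shapes of two bodies, one therefore first places them in the best possible relative position and then measures the difference that remains. The standard measure of this kind is the \emph{Banach--Mazur distance}. For convex bodies $K,L\subset\R^n$ it is
\begin{equation}\label{eq:def}
d(K,L)=\min\{\lambda>0:\ K\subseteq \Phi(L)\subseteq \lambda K+z\},
\end{equation}
where $\Phi$ ranges over invertible affine maps and $z$ over $\R^n$. If $K$ and $L$ are the unit balls of two normed spaces, this is the least distortion of a linear isomorphism between the spaces. Allowing negative $\lambda$ and minimizing $|\lambda|$ gives the \emph{Gr\"unbaum distance} $d_G(K,L)\le d(K,L)$. We refer to \cite{LS} for a recent survey.

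As an illustration, take the three planar bodies
$$
[0,1]^2,\qquad [0,1]\times[0,\delta],\qquad \conv\{(0,0),(1,0),(0,\delta)\}.
$$
For small $\delta$ the last two nearly coincide as sets, but their Banach--Mazur distance is $2$. The first two look very different, and their distance is $1$. The given coordinates thus say nothing, and one has to search over all affine maps. This is difficult even in tiny cases: the distance between the three-dimensional cube and the octahedron was determined only recently \cite{KV}. We are interested in the complexity of this search when the dimension is part of the input.

\begin{defn}
BM-DIST is the problem of computing $d(K,L)$ for two full-dimensional rational polytopes $K,L\subset\R^n$. In the \emph{vertex version} both are given as convex hulls of lists of points. In the \emph{facet version} both are given by lists of linear inequalities.
\end{defn}

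In either version, a proposed triple $(\Phi,\lambda,z)$ can be checked by linear programming. The strongest hardness result that we know of concerns the question whether the distance is exactly $1$.

\begin{thm}{\rm \cite{KS}}\label{thm:KS}
In both versions, graph isomorphism reduces in polynomial time to deciding whether $K$ and $L$ are affinely equivalent.
\end{thm}

On the positive side, any bound on the largest possible distance is also an approximation ratio, achieved by the algorithm that ignores the polytopes and prints the bound. John's theorem \cite{John} gives $d(K,L)\le n$ for centrally symmetric bodies. In general we have the following.

\begin{thm}{\rm \cite{GLMP,BK}}\label{thm:upper}
For all convex bodies $K,L\subset\R^n$ we have $d_G(K,L)\le n$ and $d(K,L)\le Cn\log^{C}(n+1)$, where $C$ is an absolute constant.
\end{thm}

These two theorems are far apart. Theorem \ref{thm:KS} gives neither NP-hardness nor a constant gap, so it is consistent with the existence of a polynomial time approximation scheme. We show that the trivial algorithm already has the best possible exponent.

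\begin{thm}\label{thm:main}
For every $\epsilon>0$, and in both versions of BM-DIST, it is NP-hard to distinguish instances with $d(K,L)\le 1+\epsilon$ from instances with $d_G(K,L)\ge n^{1-\epsilon}$. Hence, unless $P=NP$, neither $d$ nor $d_G$ can be approximated in polynomial time within $n^{1-\epsilon}$ for any $\epsilon>0$.
\end{thm}

The polytopes in this theorem are very asymmetric. A second reduction handles normed spaces, with an exponent that we do not know to be optimal.

\begin{thm}\label{thm:sym}
For every $\epsilon>0$, and in both versions of BM-DIST restricted to polytopes with $K=-K$ and $L=-L$, no polynomial time algorithm distinguishes $d(K,L)\le1+\epsilon$ from $d(K,L)\ge n^{1/2-\epsilon}$, unless $NP=ZPP$.
\end{thm}

\subsection{Preliminaries and Notation}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_*$ for the sum of the singular values. The Euclidean distance from a point to a set is $\dist$, and $\aconv P=\conv(P\cup -P)$. A \emph{circuit} is a minimal linearly dependent set of vectors.

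Our reductions start from an instance of size $s\ge2$. The notation $X\lesssim Y$ means that $X\le s^{C}Y$ for an absolute constant $C$. In particular, $C$ depends neither on $\epsilon$ nor on the parameter $m$ introduced below.

Both soundness proofs use the inclusions in \eqref{eq:def} only through the next lemma, which removes the need to locate the center of the homothety.

\begin{lem}[Two Maps Lemma]\label{lem:two}
Suppose that $K\subseteq\Phi(L)\subseteq\lambda K+z$ with $\lambda\neq0$. Then there are affine maps $\alpha,\beta$ with $\alpha(K)\subseteq L$ and $\beta(L)\subseteq K$ whose linear parts $A,B$ satisfy $BA=I/\lambda$. If $K=-K$ and $L=-L$, then also $AK\subseteq L$ and $BL\subseteq K$.
\end{lem}

\begin{proof}
Take $\alpha=\Phi^{-1}$ and $\beta(y)=(\Phi(y)-z)/\lambda$. For the last statement use $Ay=(\alpha(y)-\alpha(-y))/2$, and the same identity for $B$.
\end{proof}

\subsection{Related Work}

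Most work on the Banach--Mazur distance is about its extremal values. Gluskin \cite{Gluskin} proved with random polytopes that John's bound for symmetric bodies is sharp up to a constant. For general bodies, Rudelson \cite{Rudelson} obtained $n^{4/3}$ up to logarithmic factors. The two bounds in Theorem \ref{thm:upper} are due to Gordon, Litvak, Meyer and Pajor and to Bizeul and Klartag, respectively.

On the computational side, the closest work is that of Kaibel and Schwartz \cite{KS} quoted above. They encode a graph by cutting off selected vertices of a polytope, and they point out that a construction of Akutsu \cite{Akutsu} can also be adapted to give graph isomorphism hardness. K\"onig \cite{Koenig} studies the complexity of the Hausdorff distance between polytopes. The analogues of our problem for lattices and for linear codes were introduced by Bennett, Dadush and Stephens-Davidowitz \cite{BDS} and by Bennett, Fox and Morrell \cite{BFM}, who prove hardness of approximation within every constant factor.

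We use several earlier ideas. The source of hardness is Dinur's theorem on the closest vector problem in the maximum norm \cite{Dinur}. Encoding linear equations so that their solutions become isomorphisms is the method of Cai, F\"urer and Immerman \cite{CFI}, which we use in the modular form of Tor\'an \cite{Toran}. Loewy and Schneider \cite{LoS} showed that the identity is extreme among the linear maps that preserve an indecomposable cone, and Lemma \ref{lem:local} rests on a quantitative form of this fact. Finally, it is known from the work of Gluskin, Szarek and Mankiewicz that an operator of small norm on a random polytope is close to a multiple of the identity, up to a perturbation of low rank; see \cite{Szarek,MT}. Section \ref{sec:symgadget} proves the version that we need. Apart from Dinur's theorem and textbook facts, our proofs are self-contained.

\section{The Small-Solution Problem}\label{sec:source}

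Both reductions start from the same problem. An \emph{addition system} has a set $V$ of variables, a distinguished variable $\iota\in V$, and a set of equations of the form
$$
x_u+x_v=x_w\qquad (u,v,w\in V\text{ distinct}).
$$
We require that no two equations involve the same three variables, that every variable occurs in an equation, and that the hypergraph formed by the sets $\{u,v,w\}$ is connected. A \emph{solution} is a vector $x\in\Z^V$ that satisfies all equations and has $x_\iota=1$. The size $s$ of the system is the number of variables plus the number of equations. Put
$$
\ell=\lceil\log_2 s\rceil,\qquad g=\ell^3 .
$$
The system is \emph{positive} if it has a solution in $\{0,1\}^V$, and \emph{negative} if it has no solution with $\|x\|_\infty\le 2g$. Small-Solution is the problem of distinguishing these two cases. We derive its hardness from the following result.

\begin{thm}{\rm \cite{Dinur}}\label{thm:dinur}
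There is a constant $c>0$ for which the following is NP-hard. Given an integer matrix $M$ with independent columns, an integer vector $t$ and a positive integer $R$, of total encoding length $N$, distinguish between
$$
\min_{y\text{ integral}}\|My-t\|_\infty\le R\qquad\text{and}\qquad \min_{y\text{ integral}}\|My-t\|_\infty> N^{c/\log\log N}R .
$$
\end{thm}

The gap is often stated in terms of the dimension, which is polynomially related to $N$ in Dinur's reduction. We only use that it exceeds every fixed power of $\log N$.

\begin{thm}\label{thm:small}
Small-Solution is NP-hard.
\end{thm}

\begin{proof}
Start with $(M,t,R)$. By Cramer's rule, an integral $y$ with $\|My-t\|_\infty\le R$ has polynomially many bits. Substitute $y_j=\sum_e2^e(y^+_{je}-y^-_{je})$ with that many terms. Choose $O(\log 2R)$ positive integers $c_e$ whose subset sums are exactly $0,1,\dots,2R$, namely consecutive powers of two and one remainder. Impose
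$$
(My-t)_i+R=\sum_e c_ez_{ie}\qquad\text{for every row }i.
$$
In the first case of Theorem \ref{thm:dinur}, these equations have a $0/1$ solution in the unknowns $y^\pm_{je},z_{ie}$. Conversely, an integer solution with entries of absolute value at most $G$ gives $\|My-t\|_\infty\le(2G+1)R$.

We now replace these equations by additions, in such a way that every $0/1$ solution extends to a $0/1$ solution, and the new equations imply the old ones over $\Z$. Write constants as multiples of $x_\iota$, move negative terms to the other side, and expand all coefficients in binary. Each side is now a sum of terms $2^ea$ with $a$ a variable. As long as a side has two terms $2^ea$ and $2^eb$ with the same exponent, replace them by $2^ed+2^{e+1}c$ and add the equations
$$
c+a'=a,\qquad c+b'=b,\qquad a'+b'=d,
$$
where $a',b',c,d$ are new variables. These equations imply $a+b=d+2c$. If $a,b\in\{0,1\}$, they have a $0/1$ solution with $c=ab$. The number of terms on a side stays fixed, and an exponent that is present stays present. So the largest exponent grows by at most the number of terms. Each step raises the sum of the exponents, and hence the process stops after polynomially many steps.

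Each side now has at most one term per exponent. Replace the equation by the conditions that corresponding digits are equal, a missing digit being $0$. A $0/1$ solution meets these conditions because binary expansions are unique. A condition $o=0$ is expressed by $o+a=b$, $o+b=c$, $o+c=a$ with new variables $a,b,c$. A condition $a=b$ on two different variables is expressed by $a+o=b$ and $o=0$ with a new variable $o$.

Finally, add one equation $x_\iota+a=b$ with new variables $a,b$, and keep only the connected component of $\iota$. A solution of this component extends by zero to the others. The result is an addition system of size $s\le N^{O(1)}$. Since $4g+1\le N^{c/\log\log N}$ for large $N$, it is positive in the first case of Theorem \ref{thm:dinur} and negative in the second.
\end{proof}

For the rest of the paper we fix an addition system and set
$$
q=4g+1,\qquad \rho=1-1/\ell,\qquad m=s^{\kappa},
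$$
where $\kappa$ is a large even integer that depends only on $\epsilon$. We represent $\xi\in\Z_q$ by an integer in $[-2g,2g]$, and $|\xi|$ is the absolute value of this integer. Systems of bounded size can be solved by exhaustive search, so we assume that $s$ is large in terms of $\epsilon$ and $\kappa$. In particular,
\begin{equation}\label{eq:rho}
\rho^{-2}\le1+\epsilon\qquad\text{and}\qquad \rho^{g}\le e^{-\ell^2}\le 1/m .
\end{equation}

\section{Near-Linear Inapproximability of BM-DIST}\label{sec:main}

\subsection{The Basic Gadget}

The gadget is a pair of weighted sets of vectors $F$ and $F'$. Every vector will span an extreme ray of the cone generated by its set, and the short linear dependencies will record the addition system.

A \emph{node} is a pair $(v,\xi)\in V\times\Z_q$. A \emph{cell} is either a single node, or a \emph{triple}
$$
\{(u,\xi),\ (v,\xi'),\ (w,\xi+\xi')\},
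$$
where $x_u+x_v=x_w$ is an equation and $\xi,\xi'\in\Z_q$. Let $D$ be the number of cells. Identify $V$ with $\{1,\dots,|V|\}$ and define a coloring $\chi$ of the cells as follows. Triples get color $0$. The node $(v,\xi)$ gets color $v$, except that $(\iota,0)$ gets color $|V|+1$. The coloring $\chi'$ is defined in the same way, with $(\iota,1)$ as the exceptional node. The two colorings use each color equally often, and all colors are at most $D$.

Let $\R^k=\R^{V\times\Z_q}\otimes\R^3$. For a cell $f$ with indicator vector $\one_f$ and an integer $\tau$, we call
$$
\one_f\otimes(1,\tau,\tau^2)
$$
the vector of the cell $f$ with \emph{parameter} $\tau$. The set $F$ consists of the following vectors, each with a weight $\omega$.

\begin{itemize}
\item Every cell $f$ has $5D+2\chi(f)$ \emph{core vectors}, with parameters $10D\chi(f)+j$ for $1\le j\le 5D+2\chi(f)$. Their weight is $1$.
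\item Every node $f=(v,\xi)$ also has one \emph{marker}, with parameter $10D\chi(f)$. Its weight is $\max\{1/m,\rho^{|\xi|}\}$.
\end{itemize}

\noindent Note that the parameter of a vector determines the color of its cell. The set $F'$ and its weights $\omega'$ are defined in the same way from $\chi'$. A vector is \emph{light} if its weight is $1/m$. We write $F_1$ for the set of vectors of weight $1$ in $F$, and $F'_+$ for the set of vectors in $F'$ that are not light.

\begin{lem}\label{lem:gadget}
The set $F$ has the following properties, and the first three also hold for $F'$.
\begin{enumerate}
\item $k\lesssim1$, $|F|\lesssim1$, and $1\le\|a\|\lesssim1$ for $a\in F$. Every standard basis vector of $\R^k$ is a linear combination of core vectors with coefficients of absolute value $\lesssim1$.
\item For every $a\in F$ there is a vector $r_a$ with $\|r_a\|\lesssim1$, $\ip{r_a}{a}=0$, and $\ip{r_a}{b}\ge1$ for all $b\in F\setminus\{a\}$.
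\item If $a_1,\dots,a_j\in F$ are independent and $j\le10$, then $\max_l|c_l|\lesssim\|\sum_lc_la_l\|$ for all real $c_l$.
\item If a matrix $M$ and real numbers $\theta_a$ satisfy $\|Ma-\theta_aa\|\le\eta$ for all $a\in F_1$, then $|\theta_a-\theta_b|\lesssim\eta$ for all $a,b\in F_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The size bounds in the first property are clear. Its last sentence follows by inverting the $3\times3$ integer Vandermonde matrix formed by three core vectors of a node.

For the second, let $a$ have cell $f$ and parameter $\tau$. Let the component of $r_a$ at a node $p$ be $(\tau^2+1-\one_f(p),\,-2\tau,\,1)$. If $b$ has cell $f'$ and parameter $\tau'$, then
$$
\ip{r_a}{b}=|f'|(\tau'-\tau)^2+|f'\setminus f| .
$$
This nonnegative integer vanishes exactly when $\tau'=\tau$ and $f'\subseteq f$. In that case $f$ and $f'$ have the same color, hence the same size, and so $b=a$.

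For the third, the Gram matrix of $a_1,\dots,a_j$ has determinant at least $1$ and eigenvalues $\lesssim1$. Since $j\le10$, the inverse of its least eigenvalue is $\lesssim1$.

For the fourth, consider first a circuit $a_1,\dots,a_j\in F_1$ with $j\le10$ and $\sum_lc_la_l=0$, scaled so that $\max_l|c_l|=1$. Then $1\lesssim|c_l|$ for each $l$: either $|c_l|=1$, or the third property applied to the other vectors gives $1\lesssim\|c_la_l\|$. Moreover,
$$
\sum_{l\ge2}c_l(\theta_{a_l}-\theta_{a_1})a_l=\sum_{l\ge1}c_l(\theta_{a_l}a_l-Ma_l)
$$
has norm at most $10\eta$. The third property now gives $|\theta_{a_l}-\theta_{a_1}|\lesssim\eta$. As $|F_1|\lesssim1$, it remains to see that such circuits connect $F_1$. Any four vectors of one cell form a circuit. A vector of a triple, together with three core vectors of each of its nodes, also forms a circuit. Indeed, the nine are independent, and the tenth is their combination with Lagrange interpolation coefficients, which are nonzero because its parameter differs from theirs. Finally, the triples of an equation connect all nodes of its three variables, and the addition system is connected.
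\end{proof}

The next lemma says that even a weak correspondence between $F$ and $F'$ yields a small solution.

\begin{lem}\label{lem:decode}
Suppose that a map $\pi:F_1\to F'_+$ takes every independent family of at most ten vectors to an independent family. Then the addition system has a solution with $\|x\|_\infty<g$.
\end{lem}

\begin{proof}
Any two vectors of $F$ are independent, so $\pi$ is injective. The sets $F$ and $F'$ have equally many core vectors, and $F'$ has at most $D$ markers. Hence the image of $\pi$ misses at most $D$ vectors of $F'$.

Fix a cell $f'$, and let $U$ be the set of all $a\in F_1$ such that $\pi(a)$ has cell $f'$. Then $|U|\ge4D$. Any four vectors of $U$ are dependent, because their images lie in the three-dimensional space $\one_{f'}\otimes\R^3$. At most $D$ vectors share a parameter, so $U$ contains four vectors with distinct parameters $\tau_1,\dots,\tau_4$. Let their cells be $f_1,\dots,f_4$, and let $c_1,\dots,c_4$ be the coefficients of a dependency. At each node $p$ we have
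$$
\sum_{l:\,p\in f_l}c_l\,(1,\tau_l,\tau_l^2)=0,
$$
while any three of the vectors $(1,\tau_l,\tau_l^2)$ are independent. Taking $p\in f_l$ for some $l$ with $c_l\ne0$ shows that all four coefficients are nonzero. It follows that a node lying in one of the four cells lies in all of them. So they are one cell $f$. Three of the four vectors span $\one_f\otimes\R^3$, and every other vector of $U$ depends on these three. Thus all of $U$ has cell $f$.

This defines a map $f'\mapsto f$ on cells. It is onto, since every cell has a vector in $F_1$, and so it is a bijection. Let $\sigma$ be its inverse. Then $\pi$ sends vectors of the cell $f$ to vectors of the cell $\sigma(f)$. Counting them gives
$$
5D+2\chi(f)\le5D+2\chi'(\sigma(f))+1,
$$
that is, $\chi(f)\le\chi'(\sigma(f))$. The two sides have the same sum over all $f$, so equality always holds. Therefore $\sigma$ permutes the triples, permutes the nodes of each variable, and sends $(\iota,0)$ to $(\iota,1)$.

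Let $f$ be a triple, and write the nodes of $\sigma(f)$ as $\sigma(p_1),\sigma(p_2),\sigma(p_3)$. Take three core vectors of each $p_l$ and one vector of $f$. Their ten images lie in the nine-dimensional space $\R^{\sigma(f)}\otimes\R^3$, so the ten vectors are dependent. The first nine form a basis of $\R^{\{p_1,p_2,p_3\}}\otimes\R^3$. Hence $f=\{p_1,p_2,p_3\}$. In other words, $\sigma$ acts on a triple by acting on its nodes.

Define $x_v$ by $\sigma(v,0)=(v,x_v)$. Then $x_\iota=1$. For an equation $x_u+x_v=x_w$, the image of the triple $\{(u,0),(v,0),(w,0)\}$ is a triple on the same variables, and hence comes from the same equation. So the equation holds modulo $q$. All vectors of the node $(v,0)$, including its marker, have weight $1$, and $(v,x_v)$ has the same number of vectors in $F'$. Thus the marker of $(v,x_v)$ lies in the image of $\pi$ and is not light. By \eqref{eq:rho}, $|x_v|<g$. Since $3g<q$, the equations hold over $\Z$.
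\end{proof}

\subsection{The Reduction}

We place $m$ copies of the gadget in mutually orthogonal subspaces. Let $n=km$, and write $y\in\R^n$ as $(y_1,\dots,y_m)$ with blocks $y_i\in\R^k$. For $p\in\R^k$, let $p^{(i)}$ be the vector with $p$ in block $i$ and zeros elsewhere. For the vertex version we define
$$
K=\conv\Bigl(\{0\}\cup\{\omega(a)\,a^{(i)}:\ a\in F,\ 1\le i\le m\}\Bigr).
$$
For the facet version, let $\bar a$ be the sum of the core vectors of $F$, let $h(a)=1/(m\,\omega(a))$, and define
$$
K=\Bigl\{y:\ \ip{a}{y_i}\ge-h(a)\text{ for all }a\in F\text{ and all }i,\quad \sum_{i=1}^m\ip{\bar a}{y_i}\le1\Bigr\}.
$$
In each version, $L$ is defined in the same way from $F'$ and $\omega'$, and we write $\bar a'$ and $h'$ for the corresponding data. For fixed $\kappa$, the construction takes polynomial time.

Let $\cC$ be the convex cone generated by $F$, and let $\cC^*=\{p:\ip{a}{p}\ge0\text{ for all }a\in F\}$ be its dual. In the vertex version, every block of a point of $K$ lies in $\cC$. In the facet version,
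\begin{equation}\label{eq:test}
p^{(i)}\in K\qquad\text{whenever }p\in\cC^*\text{ and }\|p\|\le1/\|\bar a\| .
\end{equation}
For an $n\times n$ matrix $A$, we let $A_{ji}$ be the $k\times k$ sub-matrix that maps block $i$ to block $j$. The point of the next lemma is that its bounds do not grow with $m$.

\begin{lem}\label{lem:mass}
In both versions, $K$ and $L$ are full-dimensional polytopes that contain $0$, and each of their points satisfies $\sum_i\|y_i\|\lesssim1$. If an affine map with linear part $A$ sends one of them into the other, then $\sum_j\|A_{ji}\|\lesssim1$ for every $i$.
\end{lem}

\begin{proof}
In the vertex version, the first statement is immediate from Lemma \ref{lem:gadget}(1). In the facet version, $0$ is an interior point. For $y\in K$, the numbers $\ip{a}{y_i}+1/m$, taken over all $i$ and all core vectors $a$, are nonnegative and sum to at most $1+|F|$. So the numbers $|\ip{a}{y_i}|$ sum to at most $1+2|F|$, and Lemma \ref{lem:gadget}(1) gives $\sum_i\|y_i\|\lesssim1$. The same holds for $L$.

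Now say that the map sends $K$ into $L$; the other case is identical. If $p^{(i)}\in K$, then $Ap^{(i)}$ is a difference of two points of $L$, so $\sum_j\|A_{ji}p\|\lesssim1$. It therefore suffices to write each standard basis vector $e$ of $\R^k$ as a combination of such vectors $p$, with coefficients of total absolute value $\lesssim1$. In the vertex version we use the core vectors. In the facet version, let $p_0$ have the component $(\max_{a\in F}\|a\|,0,0)$ at every node. Then $p_0$ and $p_0+e$ lie in $\cC^*$, and we use \eqref{eq:test}.
\end{proof}

\subsection{Analysis}

Completeness comes first.

\begin{thm}\label{thm:complete}
If the addition system is positive, then $d(K,L)\le1+\epsilon$ in both versions.
\end{thm}

\begin{proof}
Let $x$ be a $0/1$ solution. The shift $(v,\xi)\mapsto(v,\xi+x_v)$ maps cells to cells and carries $\chi$ to $\chi'$. It induces a permutation of the coordinates of $\R^k$ that maps $F$ onto $F'$ and $\bar a$ to $\bar a'$. It changes $|\xi|$ by at most $1$, so it changes each weight, and each value of $h$, by a factor between $\rho$ and $1/\rho$. Let $S$ apply this permutation to every block. Then $\rho SK\subseteq L$ and $\rho L\subseteq SK$. Hence $d(K,L)\le\rho^{-2}\le1+\epsilon$.
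\end{proof}

The idea behind soundness is as follows. The maps $\alpha$ and $\beta$ of the Two Maps Lemma may mix the blocks arbitrarily, and we do not try to show that they permute them. We look only at the sum of the diagonal blocks of $BA$,
\begin{equation}\label{eq:trace}
\sum_{i,j}B_{ij}A_{ji}=\frac m\lambda\,I .
\end{equation}
Each term is a round trip from one copy of $F$ to one copy of $F'$ and back. It nearly preserves the cone $\cC$, with an error caused by the translation parts of the maps and by the light vectors. By Lemma \ref{lem:mass}, the errors of all $m^2$ terms together are only $\lesssim1$. If $|\lambda|$ is much smaller than $m$, some round trip must then be a multiple of the identity with tiny relative error. This single round trip matches the vectors of $F_1$ with vectors of $F'_+$ as in Lemma \ref{lem:decode}.

\begin{thm}\label{thm:sound}
If the addition system is negative, then $m\lesssim d_G(K,L)$ in both versions.
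\end{thm}

\begin{proof}
We treat the two versions together. A \emph{factorization of value} $\Theta\in\R$ consists of finitely many pairs $(P_t,Q_t)$ of $k\times k$ matrices with $\sum_tQ_tP_t=\Theta I$, together with decompositions
$$
P_ta=\sum_{b\in F'_+}\mu_{tab}\,b+e_{ta},\qquad\mu_{tab}\ge0,\quad e_{ta}\in\R^k,
$$
for all $t$ and all $a\in F_1$. Its \emph{defect} is
$$
\Delta=\sum_t\sum_{a\in F_1}\Bigl(\|Q_te_{ta}\|+\sum_{b\in F'_+}\mu_{tab}\dist(Q_tb,\cC)\Bigr).
$$

\begin{lem}\label{lem:local}
If the addition system is negative, then every factorization satisfies $|\Theta|\lesssim\Delta$.
\end{lem}

\begin{proof}
Let $p_{tab}=\mu_{tab}Q_tb$, and let $\tilde p_{tab}$ be the point of $\cC$ nearest to it. Fix $a\in F_1$. We have
$$
\sum_{t,b}p_{tab}=\Theta a-\sum_tQ_te_{ta}\qquad\text{and}\qquad\sum_{t,b}\|p_{tab}-\tilde p_{tab}\|\le\Delta .
$$
Taking the inner product with the vector $r_a$ of Lemma \ref{lem:gadget}(2) removes the term $\Theta a$ and gives $\sum_{t,b}\ip{r_a}{\tilde p_{tab}}\lesssim\Delta$. Write $\tilde p_{tab}$ as a nonnegative combination of $F$, and let $c_{tab}\ge0$ be the coefficient of $a$. The other coefficients sum to at most $\ip{r_a}{\tilde p_{tab}}$. Consequently $\sum_{t,b}\|p_{tab}-c_{tab}a\|\lesssim\Delta$. Define
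$$
\theta_{ta}=\sum_bc_{tab}\ge0,\qquad
\eta_t=\sum_{a\in F_1}\Bigl(\|Q_te_{ta}\|+\sum_b\|p_{tab}-c_{tab}a\|\Bigr).
$$
Since $|F_1|\lesssim1$, we obtain
\begin{equation}\label{eq:eta}
\sum_t\eta_t\lesssim\Delta\qquad\text{and}\qquad\|Q_tP_ta-\theta_{ta}a\|\le\eta_t\quad\text{for all }t\text{ and }a\in F_1 .
\end{equation}

By Lemma \ref{lem:gadget}(3) there is $\delta>0$ with $1/\delta\lesssim1$ such that any independent family of at most ten vectors of $F$ stays independent when each member is moved by less than $\delta$. We claim that every $t$ has some $a\in F_1$ with $\theta_{ta}\le\eta_t/\delta$. Suppose that this fails for some $t$. Then for every $a\in F_1$,
$$
\sum_b\|p_{tab}-c_{tab}a\|\le\eta_t<\delta\sum_bc_{tab},
$$
so there is $b=\pi(a)\in F'_+$ with $\|p_{tab}-c_{tab}a\|<\delta c_{tab}$. In particular $c_{tab}>0$, and the scalar multiple $p_{tab}/c_{tab}$ of $Q_t\pi(a)$ is at distance less than $\delta$ from $a$. If $a_1,\dots,a_j$ are independent and $j\le10$, the vectors $Q_t\pi(a_l)$ are therefore independent, and so are the vectors $\pi(a_l)$. Lemma \ref{lem:decode} now contradicts the assumption that the system is negative.

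The claim, \eqref{eq:eta} and Lemma \ref{lem:gadget}(4) give $\theta_{ta}\lesssim\eta_t$ for all $t$ and all $a\in F_1$. Fixing any $a\in F_1$ and using $\|a\|\ge1$, we conclude that
$$
|\Theta|=\frac{\|\sum_tQ_tP_ta\|}{\|a\|}\le\sum_t(\theta_{ta}+\eta_t)\lesssim\Delta .
$$
\end{proof}

Now let $K\subseteq\Phi(L)\subseteq\lambda K+z$, where $\lambda$ has either sign, and take $\alpha,\beta,A,B$ from the Two Maps Lemma. Put $y=\beta(0)\in K$ and $y'=\alpha(0)\in L$.

\begin{clm}\label{clm:fact}
In both versions there is a factorization of value $m/\lambda$ and defect $\lesssim1$.
\end{clm}

\begin{proof}
The index $t$ runs over all pairs $(i,j)$ of blocks. As $|F_1|\lesssim1$, it suffices to bound the contribution of one fixed $a\in F_1$ to the defect.

\medskip\noindent\emph{Vertex version.} Take $P_t=A_{ji}$ and $Q_t=B_{ij}$. The value is $m/\lambda$ by \eqref{eq:trace}. Since $a^{(i)}\in K$, we can write
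$$
\alpha(a^{(i)})=Aa^{(i)}+y'=\sum_{j}\sum_{b\in F'}\nu_{ijb}\,\omega'(b)\,b^{(j)},\qquad\nu_{ijb}\ge0,\quad\sum_{j,b}\nu_{ijb}\le1 .
$$
Block $j$ of this identity is a decomposition of $P_ta$ with
$$
\mu_{tab}=\nu_{ijb}\,\omega'(b),\qquad e_{ta}=\frac1m\sum_{b\text{ light}}\nu_{ijb}\,b-y'_j .
$$
By Lemma \ref{lem:mass},
$$
\sum_t\|Q_te_{ta}\|\le\frac1m\sum_{i,j,b}\nu_{ijb}\|B_{ij}b\|+\sum_j\|y'_j\|\sum_i\|B_{ij}\|\lesssim1 .
$$
Block $i$ of the point $\beta(\omega'(b)b^{(j)})\in K$ is $\omega'(b)B_{ij}b+y_i$, and it lies in $\cC$. Hence $\omega'(b)\dist(B_{ij}b,\cC)\le\|y_i\|$, and
$$
\sum_{t,b}\mu_{tab}\dist(Q_tb,\cC)\le\sum_i\|y_i\|\sum_{j,b}\nu_{ijb}\lesssim1 .
$$

\medskip\noindent\emph{Facet version.} Take $P_t=B_{ij}^T$ and $Q_t=A_{ji}^T$. The value is $m/\lambda$ by the transpose of \eqref{eq:trace}. Consider the affine functions of $p\in\R^n$
$$
\varphi_i(p)=\ip{a}{p_i}+\frac1m,\qquad\psi_{jb}(p)=\ip{b}{p_j}+h'(b),\qquad\psi_0(p)=1-\sum_j\ip{\bar a'}{p_j}.
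$$
The polytope $L$ is defined by $\psi_{jb}\ge0$ and $\psi_0\ge0$. On $K$ we have $\varphi_i\ge0$ because $h(a)=1/m$, and $\sum_i\varphi_i\lesssim1$ by Lemma \ref{lem:mass}. The function $\varphi_i\circ\beta$ is nonnegative on $L$, so Farkas' lemma gives
\begin{equation}\label{eq:farkas}
\varphi_i\circ\beta=\sum_j\sum_{b\in F'}\nu_{ijb}\,\psi_{jb}+\nu_i\psi_0+\nu_i'
\end{equation}
with nonnegative coefficients $\nu_{ijb},\nu_i,\nu_i'$. Comparing linear parts in block $j$ yields a decomposition of $P_ta$ with
$$
\mu_{tab}=\nu_{ijb},\qquad e_{ta}=\sum_{b\text{ light}}\nu_{ijb}\,b-\nu_i\bar a' .
$$
Evaluate \eqref{eq:farkas} at $0$. Since $h'(b)=1$ for light $b$, we get $\nu_i+\sum_j\sum_{b\text{ light}}\nu_{ijb}\le\varphi_i(y)$, and so $\|e_{ta}\|\lesssim\varphi_i(y)$. By Lemma \ref{lem:mass},
$$
\sum_t\|Q_te_{ta}\|\lesssim\sum_i\varphi_i(y)\sum_j\|A_{ji}\|\lesssim1 .
$$
Next, for $p\in\cC^*$ with $\|p\|\le1/\|\bar a\|$, \eqref{eq:test} gives
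$$
0\le\psi_{jb}(\alpha(p^{(i)}))=\ip{Q_tb}{p}+\psi_{jb}(y').
$$
The distance from $Q_tb$ to the cone $\cC$ is the maximum of $-\ip{Q_tb}{p}$ over $p\in\cC^*$ with $\|p\|\le1$. It is therefore at most $\|\bar a\|\,\psi_{jb}(y')$. Evaluating \eqref{eq:farkas} at $y'$ and using $\beta(y')\in K$, we obtain
$$
\sum_{t,b}\mu_{tab}\dist(Q_tb,\cC)\le\|\bar a\|\sum_{i,j,b}\nu_{ijb}\,\psi_{jb}(y')\le\|\bar a\|\sum_i\varphi_i(\beta(y'))\lesssim1 .
$$
\end{proof}

Lemma \ref{lem:local} and Claim \ref{clm:fact} give $m/|\lambda|\lesssim1$, which proves the theorem.
\end{proof}

Since $k\lesssim1$, Theorem \ref{thm:sound} provides an absolute constant $C$ such that $d_G(K,L)\ge n/s^C$ for negative systems. Choose $\kappa\ge C/\epsilon$, so that $s^C\le m^\epsilon\le n^\epsilon$. Then, in both versions,
\begin{itemize}
\item a positive system gives $d(K,L)\le1+\epsilon$,
\item a negative system gives $d_G(K,L)\ge n^{1-\epsilon}$.
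\end{itemize}
Together with Theorem \ref{thm:small}, this proves Theorem \ref{thm:main}.

\section{Polynomial Inapproximability for Symmetric Polytopes}\label{sec:sym}

For symmetric bodies, polarity preserves $d$ and turns a list of vertices into a list of inequalities. It is therefore enough to prove Theorem \ref{thm:sym} in the vertex version. We keep the parameters of Section \ref{sec:source}, but none of the notation of Section \ref{sec:main}.

\subsection{The Basic Gadget}\label{sec:symgadget}

The gadget is now a family of random sign vectors, split into classes. Let $T\le m$ and $N=m^5$, and let $I_1,\dots,I_T$ be disjoint index sets of size $N$. For every $i\in I_1\cup\dots\cup I_T$, choose $z_i\in\{\pm1/\sqrt m\}^m$ uniformly and independently. These unit vectors are rational because $\kappa$ is even. Put
$$
\mu=6\sqrt{\frac{\ln m}{m}},\qquad\Sigma_\tau=\frac mN\sum_{i\in I_\tau}z_iz_i^T .
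$$

\begin{lem}\label{lem:random}
For large $m$, the following hold simultaneously with probability at least $9/10$.
\begin{enumerate}
\item $\|\Sigma_\tau-I\|\le1/m$ for every $\tau$.
\item $|\ip{z_i}{z_{i'}}|\le\mu$ for all $i\ne i'$.
\item $\frac1N\sum_{i\in I_\tau}\max_{i'}|\ip{Wz_i}{z_{i'}}|\le5\mu$ for every $\tau$ and every matrix $W$ with $\|W\|\le1$ and $\tr W=0$. Here $i'$ runs over the indices of all classes.
\end{enumerate}
\end{lem}

\begin{proof}
The diagonal entries of $\Sigma_\tau$ equal $1$. Every other entry is an average of $N$ independent signs, and by Hoeffding's inequality it exceeds $m^{-2}$ in absolute value with probability at most $2e^{-m/2}$. The same inequality gives $\Pr[|\ip{z_i}{p}|>\mu]\le2m^{-18}$ for every fixed $p$ with $\|p\|\le1$. As there are at most $m^6$ indices, the first two properties hold with probability $1-o(1)$.

For the third, fix $W$ and order the indices. Call $i$ \emph{left-bad} if $|\ip{Wz_i}{z_{i'}}|>\mu$ for some $i'<i$. Conditioned on the earlier vectors, this has probability at most $m^{-11}$. Hence the probability that there are $m^3$ left-bad indices is at most $(m^6)^{m^3}m^{-11m^3}=m^{-5m^3}$. The same bound holds for \emph{right-bad} indices, defined with $i'>i$. For the term $i'=i$, the condition $\tr W=0$ gives
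$$
\mathbb{E}\ip{Wz_i}{z_i}^2=\frac1{m^2}\sum_{r<r'}(W_{rr'}+W_{r'r})^2\le\frac2m\le\mu^2 .
$$
By Hoeffding's inequality, the average of $|\ip{Wz_i}{z_i}|$ over $I_\tau$ exceeds $2\mu$ with probability at most $e^{-2N\mu^2}\le e^{-m^4}$. Outside these events, the average in the third property is at most $\mu+2\mu+2m^3/N\le4\mu$ for every $\tau$.

The admissible matrices $W$ have a $\mu$-net in the operator norm of size at most $(3/\mu)^{m^2}\le m^{m^2}$. A union bound over the net fails with probability $o(1)$, and passing from the net to an arbitrary $W$ costs at most $\mu$.
\end{proof}

Let $k\lesssim1$. For each $\tau$, let $P_\tau$ and $P'_\tau$ be finite nonempty subsets of $[-1,1]^k$. Assume that every standard basis vector lies in some $P_\tau$ and in some $P'_\tau$. Define the following bodies in $\R^k\otimes\R^m$:
\begin{equation}\label{eq:symKL}
\begin{aligned}
K&=\aconv\{p\otimes z_i:\ 1\le\tau\le T,\ p\in P_\tau,\ i\in I_\tau\},\\
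L&=\aconv\{p\otimes z_i:\ 1\le\tau\le T,\ p\in P'_\tau,\ i\in I_\tau\}.
\end{aligned}
\end{equation}
The gadget forces maps between these bodies to act essentially on the first factor, and to respect each class separately.

\begin{lem}\label{lem:average}
Assume the three properties of Lemma \ref{lem:random}. Suppose that $AK\subseteq L$, $BL\subseteq K$ and $BA=I/\lambda$. Then there are $k\times k$ matrices $X,Y$ with entries in $[-2,2]$ such that $\|YX-I/\lambda\|\lesssim\mu$ and
$$
\dist(Xp,\aconv P'_\tau)\lesssim\mu,\qquad\dist(Yp',\aconv P_\tau)\lesssim\mu
$$
for all $\tau$, all $p\in P_\tau$ and all $p'\in P'_\tau$.
\end{lem}

\begin{proof}
Split $A$ into $m\times m$ blocks $A_{rt}$ with $1\le r,t\le k$, and set $X_{rt}=\tr(A_{rt})/m$. Define $Y$ from $B$ in the same way. Fix a block $M=A_{rt}$, and choose $\tau$ such that $P_\tau$ contains the $t$-th standard basis vector. For $i\in I_\tau$, the inclusion $AK\subseteq L$ puts $Mz_i$ in the absolute convex hull of all the vectors $z_{i'}$. In particular $\tr(M^TM\Sigma_\tau)\le m$. The first property then gives $\|M\|_F^2\le2m$, so $\|M\|_*\le2m$ and $|X_{rt}|\le2$.

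If $\|W\|\le1$ and $\tr W=0$, the first and third properties give
$$
|\tr(W^TM)|\le\frac mN\sum_{i\in I_\tau}|\ip{Wz_i}{Mz_i}|+\|M\|_*\|\Sigma_\tau-I\|\le5\mu m+2\le6\mu m .
$$
For any $U$ with $\|U\|\le1$, apply this to $W=\frac12(U-\frac{\tr U}{m}I)$. Since $\tr(U^T(M-X_{rt}I))=2\tr(W^TM)$, we get $\|M-X_{rt}I\|_*\le12\mu m$. Hence $\|A-X\otimes I\|_*\le12k^2\mu m$, and at most $m/3$ singular values of $A-X\otimes I$ exceed $36k^2\mu$.

So $A$ is the sum of $X\otimes I$, a matrix of norm $\lesssim\mu$, and a matrix of rank at most $m/3$. The same holds for $B$ and $Y$. Expanding $BA=I/\lambda$ shows that $(YX-I/\lambda)\otimes I$ is the sum of a matrix of norm $\lesssim\mu$ and a matrix $Z$ of rank at most $2m/3$. Its largest singular value has multiplicity at least $m$, so it is attained on a vector in the kernel of $Z$. This proves $\|YX-I/\lambda\|\lesssim\mu$.

Finally, let $\tau$ be arbitrary, and let $p\in P_\tau$ and $i\in I_\tau$. Write $A(p\otimes z_i)$ as an absolutely convex combination of the generators $p'\otimes z_{i'}$ of $L$, and apply $I\otimes z_i^T$. The terms with $i'=i$ give a point of $\aconv P'_\tau$. By the second property, the other terms have total norm at most $\mu\sqrt k$. Now average over $i\in I_\tau$. We find that $\tilde Xp$ is within $\mu\sqrt k$ of $\aconv P'_\tau$, where $\tilde X_{rt}=\tr(A_{rt}\Sigma_\tau)/m$. Since $|\tilde X_{rt}-X_{rt}|\le2/m\le\mu$, the bound for $X$ follows. The proof for $Y$ is the same.
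\end{proof}

\subsection{The Reduction}

It remains to choose the pairs $(P_\tau,P'_\tau)$. We introduce one \emph{piece} $v$ for each variable, with group $G_v=\Z_q$, and two pieces $e$ and $\bar e$ for each equation $e$, with groups $G_e=G_{\bar e}=\Z_q^2$. Let $\R^k=\bigoplus_j\R^{G_j}$, where $j$ runs over the pieces, and denote the standard basis by $\delta_{j,\xi}$. For $\xi\in\Z_q^2$ put $|\xi|=\max\{|\xi_1|,|\xi_2|\}$.

The \emph{links} of an equation $e$ of the form $x_u+x_v=x_w$ are the three maps
$$
\xi\mapsto\xi_1\in G_u,\qquad\xi\mapsto\xi_2\in G_v,\qquad\xi\mapsto\xi_1+\xi_2\in G_w
$$
defined on $G_e$, together with the $q^2$ translations, regarded as maps from $G_e$ to $G_{\bar e}$. We use one class $\tau$ for each of the following pairs.

\begin{enumerate}
\item[(a)] For each piece $j$: $P=P'=\{\delta_{j,\xi}:\xi\in G_j\}$.
\item[(b)] For each link $\phi:G_e\to G_j$: $P=P'=\{\delta_{e,\xi}+\delta_{j,\phi(\xi)}:\xi\in G_e\}$.
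\item[(c)] For each equation $e$: $P=P'=\{\rho^{|\xi|}\delta_{e,\xi}:\xi\in G_e\}$.
\item[(d)] Once: $P=\{\delta_{\iota,0}\}$ and $P'=\{\delta_{\iota,1}\}$.
\end{enumerate}

\noindent We have $k\lesssim1$ and $T\lesssim1$, so $T\le m$ for large $\kappa$. The reduction outputs the polytopes \eqref{eq:symKL}, in dimension $n=km$. If the vectors $z_i$ of some class fail to span $\R^m$, it outputs two copies of a cross-polytope instead. This does not happen when the properties of Lemma \ref{lem:random} hold.

\subsection{Analysis}

\begin{thm}
If the addition system is positive, then $d(K,L)\le1+\epsilon$ for every outcome of the random choices.
\end{thm}

\begin{proof}
Let $x$ be a $0/1$ solution. For an equation $e$ of the form $x_u+x_v=x_w$, put $x_e=x_{\bar e}=(x_u,x_v)$. Every link $\phi:G_e\to G_j$ satisfies $\phi(\xi+x_e)=\phi(\xi)+x_j$. So the map $S\delta_{j,\xi}=\delta_{j,\xi+x_j}$ sends $P$ onto $P'$ in (a), (b) and (d). In (c) it does so up to scalar factors between $\rho$ and $1/\rho$. Hence $\rho(S\otimes I)K\subseteq L$ and $\rho L\subseteq(S\otimes I)K$, which gives $d(K,L)\le\rho^{-2}\le1+\epsilon$.
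\end{proof}

For soundness we cannot expect the matrix $X$ of Lemma \ref{lem:average} to be close to a shift. We will see, however, that on the piece of each equation it multiplies by a trigonometric polynomial of low degree that has no zeros. The winding numbers of these polynomials take the place of the shifts.

\begin{thm}\label{thm:symsound}
If the addition system is negative and the properties of Lemma \ref{lem:random} hold, then $1/\mu\lesssim d(K,L)$.
\end{thm}

\begin{proof}
Let $\lambda=d(K,L)$, and take $X,Y$ from the Two Maps Lemma and Lemma \ref{lem:average}. We write $U\approx U'$ if $\|U-U'\|\lesssim\mu$. Let $X_j$ and $Y_j$ be the diagonal blocks on the piece $j$. By (a), all other blocks are $\approx0$, and so $Y_eX_e\approx I/\lambda$.

For a link $\phi:G_e\to G_j$, let $\phi_*$ be the linear map $\delta_\xi\mapsto\delta_{\phi(\xi)}$. The set in (b) lies in the graph of $\phi_*$. Therefore
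\begin{equation}\label{eq:link}
\phi_*X_e\approx X_j\phi_*\qquad\text{and}\qquad\phi_*Y_e\approx Y_j\phi_* .
\end{equation}
The zero translation gives $Y_e\approx Y_{\bar e}$, and then the other translations show that $Y_e$ commutes with all translations up to $\approx$. Put $f_j=X_j\delta_0$ and $f'_e=Y_e\delta_0$. With $*$ denoting convolution on $\Z_q^2$, we obtain
$$
f'_e*f_e\approx Y_ef_e\approx\delta_0/\lambda .
$$
For the three links from $e$ to its variables, \eqref{eq:link} gives $f_j\approx\phi_*f_e$. By (d), $f_\iota\approx c\,\delta_1$ for a real number $c$. By (c) and \eqref{eq:rho}, the entries of $f_e$ and $f'_e$ at points with $|\xi|>g$ are $\approx0$. We replace these entries by $0$, which preserves the approximate relations just found among the vectors $f_j$ and $f'_e$.

To a vector $f$ on $\Z_q$ or $\Z_q^2$ associate the Laurent polynomial $\hat f(\zeta)=\sum_\xi f(\xi)\zeta^\xi$ in one or two variables, with exponents in $[-2g,2g]$. After the truncation, no reduction modulo $q$ occurs in $f'_e*f_e$ or in $\xi_1+\xi_2$. Thus, for each equation $e$ of the form $x_u+x_v=x_w$, and for all arguments of modulus one,
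\begin{gather*}
\hat f'_e\,\hat f_e\approx1/\lambda,\qquad\hat f_\iota(\zeta)\approx c\,\zeta,\\
\hat f_u(\zeta)\approx\hat f_e(\zeta,1),\qquad\hat f_v(\zeta)\approx\hat f_e(1,\zeta),\qquad\hat f_w(\zeta)\approx\hat f_e(\zeta,\zeta).
\end{gather*}
Choose an absolute constant $C$ such that all these errors are at most $\eta=s^C\mu$, and $|\hat f'_e|\le s^C$ on the torus.

Suppose that $\lambda\le1/(10s^{2C}\mu)$. Then $|\hat f_e|\ge(1/\lambda-\eta)/s^C\ge9\eta$ on the torus. As every variable $v$ occurs in an equation, $|\hat f_v|\ge8\eta$ on the unit circle. Let $x_v$ be the winding number of the loop $\hat f_v$ around $0$. The argument principle gives $|x_v|\le2g$.

Changing a loop by less than its distance from $0$ does not change its winding number. So $x_\iota=1$, and the loops $\hat f_e(\zeta,1)$, $\hat f_e(1,\zeta)$ and $\hat f_e(\zeta,\zeta)$ have winding numbers $x_u$, $x_v$ and $x_w$. The diagonal circle of the torus is homotopic to the concatenation of the two coordinate circles, and $\hat f_e$ has no zero on the torus. Hence $x_u+x_v=x_w$. We have found a solution with $\|x\|_\infty\le2g$, which is impossible. Therefore $\lambda>1/(10s^{2C}\mu)$.
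\end{proof}

Since $k\lesssim1$, and $\ln m\le s$ for large $s$, Theorem \ref{thm:symsound} gives $d(K,L)\ge\sqrt n/s^{C'}$ for an absolute constant $C'$. With $\kappa\ge C'/\epsilon$,
\begin{itemize}
\item a positive system always gives $d(K,L)\le1+\epsilon$,
\item a negative system gives $d(K,L)\ge n^{1/2-\epsilon}$ with probability at least $9/10$.
\end{itemize}
By Theorem \ref{thm:small}, a polynomial time algorithm that distinguishes these cases would put NP inside coRP, which implies $NP=ZPP$. This proves Theorem \ref{thm:sym}.

\section{Discussion}

Both reductions lose only a fixed power of $s$, while the gap grows with the free parameter $m$. This is why we made no attempt to optimize the gadgets. Dinur's theorem enters through \eqref{eq:rho}: a polylogarithmic gap lets the weights fall from $1$ to $1/m$ in steps too small to matter in the positive case.

Theorems \ref{thm:upper} and \ref{thm:main} determine the approximation exponent for general polytopes. For symmetric polytopes we have not determined it, and it lies between $1/2$ and $1$. Our argument stops at $1/2$ because the inner products of the gadget vectors are of order $m^{-1/2}$. It would also be good to make this reduction deterministic, for which an explicit family with the properties in Lemma \ref{lem:random} would suffice.

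Two restricted versions of the problem remain untouched. In the first, each polytope is given by its vertices and its facets together. Our constructions keep only one of the two lists short. In the second, one of the bodies is fixed, for instance to be the cube or the simplex. Our reductions write the addition system into both bodies, so this case seems to need a different idea.

\end{document}
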